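# The inviscid incompressible limit of compressible MHD: arbitrary rates of dissipation in two dimensions, and an obstruction in three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Ju and Li proved that weak solutions of the compressible MHD equations with Mach number $\varepsilon$, viscosity $\varepsilon^\alpha$ and resistivity $\varepsilon^\beta$ converge to a smooth solution of ideal incompressible MHD if $\alpha+\beta<2$. In two dimensions, for adiabatic exponent $\gamma\ge2$, we remove every relation between the three parameters. For $1<\gamma<2$ we obtain the range $(2-\gamma)\alpha<4+(3\gamma-4)\beta$. In three dimensions we obtain $\alpha+\min(\alpha,\beta)\le 8/3$. We also show that the unrestricted two-dimensional theorem is false in three dimensions, by a periodic counterexample with large bulk viscosity for every $\alpha>\beta+6$.

## 1. Setting and results

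Let $\Omega=\mathbb R^d$ or $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, with $d\in\{2,3\}$, and let $\gamma>1$. We consider

$$\partial_t\rho+\operatorname{div}(\rho u)=0,\tag{1.1}$$

$$\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u-H\otimes H)+\nabla\Big(\frac{\rho^\gamma}{\gamma\varepsilon^2}+\frac{|H|^2}{2}\Big)=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u,\tag{1.2}$$

$$\partial_tH+\operatorname{div}(H\otimes u-u\otimes H)=\nu\Delta H,\qquad \operatorname{div}H=0.\tag{1.3}$$

Here $u,H$ take values in $\mathbb R^d$, and $\operatorname{div}(a\otimes b)_i=\partial_j(a_ib_j)$. The coefficients depend on $\varepsilon$ and satisfy $\mu,\nu>0$ and $2\mu+d\lambda\ge0$. In particular $\kappa:=\mu+\lambda\ge0$. A general constant in the pressure law can be absorbed in $\varepsilon$. The limit system is

$$\partial_tU+U\cdot\nabla U-B\cdot\nabla B+\nabla\pi=0,\quad \partial_tB+U\cdot\nabla B-B\cdot\nabla U=0,\quad \operatorname{div}U=\operatorname{div}B=0.\tag{1.4}$$

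We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $L^pX=L^p(0,T;X)$. Let $P$ be the Leray projector and $Q=I-P$. Set

$$m=\rho u,\qquad v=\sqrt\rho\,u,\qquad \mathcal D=\mu\|\nabla u\|^2+\nu\|\nabla H\|^2,$$

$$\Pi=\frac{\operatorname{sgn}(\rho-1)}{\varepsilon}\left(\frac{2\,(\rho^\gamma-1-\gamma(\rho-1))}{\gamma(\gamma-1)}\right)^{1/2}.$$

A *weak solution* is a distributional solution of (1.1)–(1.3) with the following properties.

- We have $0\le\rho\in C([0,T];L^1_{\rm loc})$ and $u,H\in L^2H^1$. The fields $m,H$ are continuous in time as distributions, and the initial data are attained.
- For each $b\in C^1([0,\infty))$ that is constant for large arguments,
$$\partial_tb(\rho)+\operatorname{div}(b(\rho)u)=(b(\rho)-\rho b'(\rho))\operatorname{div}u.\tag{1.5}$$
- For a.e. $t$,
$$\tfrac12\|(\Pi,v,H)(t)\|^2+\int_0^t\big(\mathcal D+\kappa\|\operatorname{div}u\|^2\big)\le\tfrac12\|(\Pi,v,H)(0)\|^2.\tag{1.6}$$

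Such solutions exist globally for finite-energy data when $\gamma>d/2$. See [6, 7] and Proposition 2.2 in each of [1, 2].

### Previous results

Without a magnetic field, Masmoudi [5] proved the inviscid incompressible limit with no relation between $\mu$ and $\varepsilon$.

For MHD, Jiang, Ju and Li [1] proved it on $\mathbb R^d$ for general data, assuming
$$\mu=\varepsilon^\alpha,\qquad \nu=\varepsilon^\beta,\qquad \alpha,\beta>0,\qquad \alpha+\beta<2,$$
with a limit solution in $H^s$, $s>d/2+2$. They attribute this restriction to the magnetic coupling [1, Remark 2.2]. Their periodic result for well-prepared data [2] has the same restriction.

Feireisl, Novotný and Sun [3] treated unbounded three-dimensional domains by relative entropy, and Kwon [4] treated the heat-conducting system on expanding domains. In three dimensions, the usual relative-entropy device of absorbing the vacuum terms into the viscous dissipation works for $\alpha<4/3$ and any $\beta$. We claim no novelty for that range.

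For data bounded in high Sobolev norms there is a separate theory of smooth solutions, for example [11], in which vacuum does not occur. We know of no earlier result for the weak solutions above in which $\mu$ may vanish arbitrarily fast relative to $\varepsilon$.

### New results

In Theorems 1 and 2 we consider any sequence of weak solutions with $\varepsilon,\mu,\nu\to0$ and
$$(\Pi,v,H)|_{t=0}\to(\Pi_0,v_0,B_0)\quad\text{in }L^2(\Omega).$$
We assume that $(U,B)\in C([0,T];H^s)$, $s>d/2+1$, solves (1.4) with data $(U_0,B_0)$, where $U_0=Pv_0$. We also assume one of the following.

- **(G) General data:** $\Omega=\mathbb R^d$ and $\varepsilon\lambda\to0$.
- **(W) Well-prepared data:** $\Omega=\mathbb R^d$ or $\mathbb T^d$, $\Pi_0=0$, $Qv_0=0$, and $\lambda$ is arbitrary.

Case (G) is the setting of [1]. There $\varepsilon\lambda$ is the unscaled bulk viscosity, which is taken to be small. The sign in $\Pi$ is not displayed in [1], but is implicit in its Remark 2.1.

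We say that *the limit holds* if

$$\begin{gathered}H\to B\ \text{ and }\ Pv\to U\ \text{ in }L^\infty L^2,\\ v\to U\ \text{ in }L^qL^2_{\rm loc}\ \text{ for all }q<\infty,\qquad \int_0^T\mathcal D\to0,\end{gathered}\tag{1.7}$$

and, in case (W), also $v\to U$ in $L^\infty L^2$. The convergence of the density is automatic; see (2.1).

**Theorem 1.** *Let $d=2$. The limit holds in each of the following cases, where $M,\eta$ are any fixed positive constants:*

- *(a) $\gamma\ge2$, with no further condition;*
- *(b) $1<\gamma<2$ and $\varepsilon^4\nu^{3\gamma-4}\mu^{\gamma-2}\le M(\mu\nu)^\eta$;*
- *(c) $\gamma>1$ and $\varepsilon^{2-\eta}\le M(2\mu+\lambda)$.*

Condition (b) is automatic when $3/2<\gamma<2$ and $\nu/\mu$ is bounded: take $\eta=2\gamma-3$. So for $\gamma=5/3$ and fixed magnetic Prandtl number, no relation with the Mach number is needed. By (c), a fixed $\lambda>0$ allows all $\gamma>1$ and all $\mu,\nu\to0$.

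**Theorem 2.** *Let $d=3$. The limit holds if $\varepsilon^{8/3}\le M\mu(\mu+\nu)$ for some fixed $M$.*

For power laws, the condition $\alpha+\beta<2$ is therefore replaced as follows.

| Case | Admissible $\alpha,\beta>0$ |
|---|---|
| $d=2$, $\gamma\ge2$ | all |
| $d=2$, $1<\gamma<2$ | $(2-\gamma)\alpha<4+(3\gamma-4)\beta$, or $\alpha<2$ |
| $d=3$ | $\alpha+\min(\alpha,\beta)\le8/3$ |

The second range always contains $\alpha+\beta\le4$. For $\gamma=5/3$ it is $\alpha<12+3\beta$.

**Theorem 3.** *Let $\Omega=\mathbb T^3$ and $T>0$. Suppose that $\varepsilon,\nu\to0$ and $\mu/(\varepsilon^6\nu)\to0$. There are smooth positive initial densities with $\Pi|_{t=0}\to0$ in $L^2$, and numbers $\lambda_*(\varepsilon)$, with the following property. If $\lambda\ge\lambda_*(\varepsilon)$, then all weak solutions with these initial densities and*
$$u|_{t=0}=0,\qquad H|_{t=0}=(1,0,\sin x_1)$$
*satisfy $v\rightharpoonup0$ and $H\rightharpoonup(1,0,0)$ weakly-star in $L^\infty L^2$.*

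The solution of (1.4) with these data is the Alfvén wave
$$U=(0,0,\sin t\cos x_1),\qquad B=(1,0,\cos t\sin x_1).$$
Thus in case (W) the three-dimensional analogues of Theorem 1(a) and (c) fail, even for weak convergence.

We do not determine the sharp three-dimensional threshold. We also leave open whether failure occurs in case (G), and whether Theorem 1(a) extends to all $\gamma>1$.

### Method

We use the modulated energy of Brenier [8] with acoustic correctors, as in [1, 5, 9]. The difficulty is that the energy controls $\sqrt\rho\,u$, while (1.3) contains $u$ itself, which may be very large near vacuum.

In two dimensions we do not estimate this term. We write $H=\nabla^\perp A$ and pass to the limit in a regularized equation for $\rho A$, whose flux contains only the momentum. The regularization uses a commutator of DiPerna–Lions type [10]. The counterexample uses thin, nearly empty layers parallel to the magnetic field.

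## 2. Preliminaries and acoustic waves

We write $\iint=\int_0^t\int_\Omega$. The symbol $o(1)$ denotes a quantity that tends to zero uniformly for a.e. $t\in[0,T]$. To prove (1.7) it suffices to show that every subsequence has a further subsequence on which it holds, so we extract subsequences freely.

Put $\varphi=(\rho-1)/\varepsilon$ and $V=V(t)=\{\rho<1/2\}$. The function $\varepsilon^2\Pi^2$ is comparable to $(\rho-1)^2$ for $\rho\le2$, and to $\rho^\gamma$ for $\rho\ge2$. Hence (1.6) gives

$$\int_{\rho\le2}|\rho-1|^2+\int_{\rho>2}\rho^\gamma+|V|\le C\varepsilon^2.\tag{2.1}$$

Taylor expansion at $\rho=1$ and comparison at infinity give $|\sqrt\rho-1|\le C\varepsilon|\Pi|$ and $|\varphi-\Pi|\le C\varepsilon\Pi^2$. Therefore

$$\|\sqrt\rho-1\|+\|m-v\|_1+\|\varphi-\Pi\|_1\le C\varepsilon.\tag{2.2}$$

We also have the identity

$$\frac{\rho^\gamma-1}{\gamma\varepsilon^2}=\frac\varphi\varepsilon+\frac{\gamma-1}2\Pi^2.\tag{2.3}$$

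For fixed $\varepsilon$, after subtracting constants, all densities and fluxes in the equations belong to $L^1(0,T;L^1+L^2)$. By approximation we may therefore use test functions in $C([0,T];H^s)\cap C^1([0,T];H^{s-1})$. These include $U$ and $B$.

After extraction, $v\rightharpoonup\bar u$ weakly-star in $L^\infty L^2$. By (1.1), (2.1) and (2.2), $\operatorname{div}\bar u=0$.

If $a_\varepsilon\rightharpoonup a$ weakly-star in $L^\infty L^2$ and $\Phi\in L^\infty L^2$, then

$$\iint(a_\varepsilon-a)\cdot\Phi=o(1),\qquad \iint|a|^2\le\iint|a_\varepsilon|^2+o(1).\tag{2.4}$$

The first integrals converge uniformly because they are equi-Lipschitz in $t$. The second statement follows by taking $\Phi=a$.

**Lemma 4.** *There are functions $\phi$ and fields $g=Qg$, depending on $\varepsilon$ and bounded in $L^\infty L^2$, such that $\|g\|_{L^2L^\infty}\to0$, $\varepsilon\|\phi\|_{L^\infty L^\infty}\to0$, and*

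$$\tfrac12\|(\Pi-\phi,\,v-g,\,H)(t)\|^2+\int_0^t\mathcal D\le\tfrac12\|(U_0,B_0)\|^2+o(1).\tag{2.5}$$

*Proof.* In case (W), take $\phi=0$ and $g=0$.

In case (G), fix $\delta>0$. Choose real $\phi_0$ and $g_0=Qg_0$, with Fourier transforms in $C_c^\infty(\mathbb R^d\setminus\{0\})$, such that $\|\phi_0-\Pi_0\|+\|g_0-Qv_0\|\le\delta$. With these data solve
$$\partial_t\phi+\varepsilon^{-1}f=0,\qquad \partial_tg+\varepsilon^{-1}\nabla\phi=\kappa\nabla f,\qquad f=\operatorname{div}g.$$
Constants in this proof may depend on $\delta$. For every $k\ge0$,

$$\tfrac12\|(\phi,g)(t)\|_{H^k}^2+\kappa\int_0^t\|f\|_{H^k}^2=\tfrac12\|(\phi_0,g_0)\|_{H^k}^2.\tag{2.6}$$

*Step 1: $g\to0$ in $L^2W^{1,\infty}$.* It suffices to treat the cases $\kappa\to\infty$ and $\kappa$ bounded. The Fourier support gives $\|g\|_{W^{1,\infty}}\le C\|f\|$, so (2.6) settles the first case.

In the second case,
$$\hat g=e^{-at}\Big[\hat g_0\cos\omega t-\omega^{-1}\big(i\varepsilon^{-1}\xi\hat\phi_0+a\hat g_0\big)\sin\omega t\Big],$$
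where $a=\kappa|\xi|^2/2$ and $\omega=(\varepsilon^{-2}|\xi|^2-a^2)^{1/2}=|\xi|/\varepsilon+O(\varepsilon)$. Hence
$$g(t)=e^{\kappa t\Delta/2}G(t/\varepsilon)+O(\varepsilon)\quad\text{in }W^{1,\infty},$$
where $G$ is the solution for $\varepsilon=1$, $\kappa=0$. The standard stationary-phase bound for the wave equation gives $\|G(\tau)\|_{W^{1,\infty}}\le C(1+\tau)^{-(d-1)/2}$. The heat semigroup is a contraction on $W^{1,\infty}$, so the claim follows.

*Step 2: the cross term.* Test $\partial_t\varphi+\varepsilon^{-1}\operatorname{div}m=0$ with $\phi$, test (1.2) with $g$, and add. By (2.3), the terms of order $1/\varepsilon$ cancel. The quadratic terms are $O(\|\nabla g\|_{L^1L^\infty})$, and the shear term is $O(\sqrt\mu)$. Using (2.2), we get

$$\Big[\int(\Pi\phi+v\cdot g)\Big]_0^t=\kappa\iint(m\cdot\nabla f-f\operatorname{div}u)+o(1).\tag{2.7}$$

Choose a smooth $b$ with $b=0$ on $[0,1/4]$ and $b=1$ on $[1/2,\infty)$. Both $b(\rho)-1$ and $c(\rho):=1-b(\rho)+\rho b'(\rho)$ are bounded and vanish outside $V$. Testing (1.5) with $f$ gives
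$$\iint(bu\cdot\nabla f+f\operatorname{div}u)=\Big[\int(b-1)f\Big]_0^t-\iint(b-1)\partial_tf+\iint cf\operatorname{div}u.$$
Moreover $|m-bu|\le C|\sqrt\rho-1||v|$ and $\|\partial_tf\|_\infty\le C(\varepsilon^{-1}+\kappa)$. By (1.6), (2.1) and (2.2),
$$\kappa\Big|\iint(m\cdot\nabla f+f\operatorname{div}u)\Big|\le C(\varepsilon\kappa+\varepsilon^2\kappa^2+\varepsilon\sqrt\kappa)\to0.$$
So the right side of (2.7) equals $-2\kappa\iint f\operatorname{div}u+o(1)$.

*Step 3: conclusion.* Add (1.6) and (2.6) with $k=0$, and subtract (2.7). The bulk terms combine into $\kappa\int_0^t\|\operatorname{div}u-f\|^2\ge0$. Since $\|v_0-g_0\|^2=\|U_0\|^2+\|Qv_0-g_0\|^2$, we obtain (2.5) with an additional $\delta^2$ on the right. Finally, let $\delta=\delta(\varepsilon)\to0$ sufficiently slowly. ∎

## 3. Reduction to the induction equation

Set
$$\tilde v=v-g,\qquad w=\tilde v-U,\qquad Z=H-B,\qquad \mathcal E=\tfrac12\|(\Pi-\phi,w,Z)\|^2.$$
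Then $\mathcal E$ is uniformly bounded, and $\tilde v\rightharpoonup\bar u$. Define the bilinear form
$$\Lambda(a,h)=\int\big[h\cdot(a\cdot\nabla B)-a\cdot(h\cdot\nabla B)\big]$$
and the defect in the ideal induction equation,
$$\mathcal R(t)=\int (H\cdot B)(t)-\|B_0\|^2-\iint H\cdot\partial_tB-\int_0^t\Lambda(\tilde v,H).$$

**Lemma 5.** *With no relation between $\varepsilon,\mu,\nu$,*

$$\mathcal E(t)+\int_0^t\mathcal D\le C\int_0^t\mathcal E+|\mathcal R(t)|+o(1).\tag{3.1}$$

*Proof.* By (2.5) and conservation of energy for (1.4),
$$\mathcal E(t)+\int_0^t\mathcal D\le\|U_0\|^2+\|B_0\|^2-\int(\tilde v\cdot U+H\cdot B)(t)+o(1).$$

Test (1.2) with $U$. The viscous term is $O(\sqrt\mu)$, and (2.2) lets us replace $m$ by $v$. We may then replace $v$ by $\tilde v$. Indeed, $g$ is orthogonal to $U$ and $\partial_tU$, and the convective term changes by at most $C\|g\|_{L^1L^\infty}\|\nabla U\|_{L^\infty L^2}$. Thus
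$$\int(\tilde v\cdot U)(t)=\|U_0\|^2+\iint\big[\tilde v\cdot(\partial_tU+\tilde v\cdot\nabla U)-H\cdot(H\cdot\nabla U)\big]+o(1).$$

Using the definition of $\mathcal R$ and the equations (1.4), we obtain
$$\mathcal E(t)+\int_0^t\mathcal D\le-\mathcal R(t)-\iint I+o(1),$$
where
$$I=\tilde v\cdot(w\cdot\nabla U-Z\cdot\nabla B)+H\cdot(w\cdot\nabla B-Z\cdot\nabla U)-\tilde v\cdot\nabla\pi.$$

Substitute $\tilde v=w+U$ and $H=Z+B$. The terms quadratic in $(w,Z)$ contribute at most $C\int_0^t\mathcal E$. The remaining terms are
$$w\cdot\nabla\Big(\frac{|U|^2+|B|^2}2-\pi\Big)-Z\cdot\nabla(U\cdot B)-U\cdot\nabla\pi.$$
The last two integrate to zero. The first contributes $o(1)$ by (2.4), because the weak limit of $w$ is divergence-free. ∎

It now suffices to prove

$$\|\mathcal E\|_{L^\infty(0,T)}+\int_0^T\mathcal D\to0.\tag{3.2}$$

Indeed, $Pv-U=Pw$ and $v-U=w+g$. The field $g$ is bounded in $L^\infty L^2$ and tends to zero in $L^2L^\infty$, and it vanishes in case (W). So (3.2) implies that the limit holds.

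## 4. Two dimensions

The next proposition is the main step. It uses only (1.1), (1.3), (1.5) and the energy bounds. In particular it does not need a smooth solution of (1.4).

**Proposition 6.** *Let $d=2$, and assume (a), (b) or (c) of Theorem 1. Along a subsequence, $H(t)\rightharpoonup\bar H(t)$ weakly in $L^2$, uniformly in $t\in[0,T]$, and*

$$\partial_t\bar H+\operatorname{div}(\bar H\otimes\bar u-\bar u\otimes\bar H)=0.\tag{4.1}$$

*Proof.* In the periodic case we extend all functions periodically to $\mathbb R^2$. All local spaces below refer to $\mathbb R^2$.

*Step 1: the flux function.* Fix $\zeta\in C_c^\infty(\mathbb R^2)$ with $\int\zeta=1$. Write
$$H=\nabla^\perp\tilde A=(-\partial_2\tilde A,\partial_1\tilde A),\qquad \int\tilde A\zeta=0.$$
By weak continuity, $\|H(t)\|\le C$ for every $t$. The Poincaré and Sobolev inequalities then bound $\tilde A(t)$ in $H^1_{\rm loc}$ and in each $L^q_{\rm loc}$, $q<\infty$, uniformly in $t$ and $\varepsilon$.

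Equation (1.3) reads
$$\nabla^\perp(\partial_t\tilde A+u\cdot\nabla\tilde A-\nu\Delta\tilde A)=0.$$
The expression in parentheses therefore depends only on $t$. Testing with $\zeta$ shows that it belongs to $L^1(0,T)$. Hence there is an absolutely continuous $c(t)$, with $c(0)=0$, such that $A=\tilde A+c$ satisfies

$$\partial_tA+u\cdot\nabla A=\nu\Delta A.\tag{4.2}$$

We do not yet have a uniform bound on $c$. For fixed $\varepsilon$ we have $\partial_tA\in L^1L^2_{\rm loc}$, because $u,H\in L^2L^4$ and $\nabla H\in L^2L^2$.

*Step 2: a regularized density.* We construct $\sigma,n,S$ with

$$\partial_t\sigma+\operatorname{div}n=S.\tag{4.3}$$

For fixed $\varepsilon$, the function $\sigma$ will be bounded and belong to $C([0,T];L^2_{\rm loc})$, and $n,S$ will belong to $L^2L^2_{\rm loc}$. For some $p>1$ they will satisfy

$$\begin{gathered}\sigma\to1\ \text{ in }C([0,T];L^p_{\rm loc}),\qquad S\to0\ \text{ in }L^1L^p_{\rm loc},\\ n\rightharpoonup\bar u\ \text{ weakly-star in }L^\infty L^p_{\rm loc},\end{gathered}\tag{4.4}$$

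and

$$F:=(n-\sigma u)\cdot\nabla A+\nu\sigma\Delta A\to0\quad\text{in }L^1L^1_{\rm loc}.\tag{4.5}$$

We take $1<p\le2\gamma/(\gamma+1)$. By (2.1) and (2.2), $\rho\to1$ in $L^\infty L^p_{\rm loc}$, while $m=\sqrt\rho\,v$ is bounded in that space and converges weakly-star to $\bar u$.

**Cases (a) and (b).** Let $\chi_\ell$ be a standard spatial mollifier of radius $\ell=\ell(\varepsilon)\to0$. Set
$$\sigma=\rho*\chi_\ell,\qquad n=m*\chi_\ell,\qquad S=0.$$
Then (4.3) and (4.4) hold.

Put $\Gamma=\min(\gamma,2)$ and $\rho^\sharp=\rho1_{\{\rho>2\}}$. We have $\rho\le2+\rho^\sharp$ and $\|\rho^\sharp\|_\Gamma\le C\varepsilon^{2/\Gamma}$. On a compact set $K$, Young's convolution inequality gives

$$\|\sigma\|_{L^2(K)}\le C+C\varepsilon^{2/\Gamma}\ell^{1-2/\Gamma}.\tag{4.6}$$

With $\delta_yu(x)=u(x-y)-u(x)$, we have
$$(n-\sigma u)(x)=\int\chi_\ell(y)\,\rho(x-y)\,\delta_yu(x)\,dy.$$
For $2\le q<\infty$, the Gagliardo–Nirenberg inequality gives
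$$\|\delta_yu\|_q\le C\|\delta_yu\|^{2/q}\|\nabla\delta_yu\|^{1-2/q}\le C|y|^{2/q}\|\nabla u\|.$$
This is valid on the torus too, since $\delta_yu$ has mean zero.

Fix a finite $k>\Gamma/(\Gamma-1)$, and define $q\in(2,\infty)$ by $1/\Gamma+1/q+1/k=1$. Hölder's inequality yields

$$\int_K|n-\sigma u||H|\le C\ell\,\|\nabla u\|\,\|H\|+C\varepsilon^{2/\Gamma}\ell^{2/q}\,\|\nabla u\|\,\|H\|_k.\tag{4.7}$$

The energy inequality gives $\|\nabla u\|_{L^2L^2}\le C\mu^{-1/2}$ and $\|H\|_{L^2L^k}+\|\nabla H\|_{L^2L^2}\le C\nu^{-1/2}$. Combining this with (4.6) and (4.7),

$$\|F\|_{L^1L^1(K)}\le C\Big(\sqrt\nu+\frac\ell{\sqrt\mu}+\sqrt\nu\,\varepsilon^{2/\Gamma}\ell^{1-2/\Gamma}+\frac{\varepsilon^{2/\Gamma}\ell^{2-2/\Gamma-2/k}}{\sqrt{\mu\nu}}\Big).\tag{4.8}$$

In case (a), $\Gamma=2$. Take $k=4$ and $\ell=(\mu\nu)^2$. All four terms tend to zero.

In case (b), $\Gamma=\gamma$. Take $\ell=\nu\sqrt\mu$. The second term is $\nu$. The third is
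$$X=\big(\varepsilon^4\nu^{3\gamma-4}\mu^{\gamma-2}\big)^{1/(2\gamma)}\le C(\mu\nu)^{\eta/(2\gamma)}.$$
The fourth is $X\ell^{-2/k}\le X(\mu\nu)^{-2/k}$, which tends to zero if $k>4\gamma/\eta$. This proves (4.5) in both cases.

**Case (c).** Fix a smooth $b_*$ with

$$b_*(z)=z\ \text{ on }[0,2],\qquad 0\le b_*'\le1,\qquad b_*'=0\ \text{ on }[3,\infty).\tag{4.9}$$

Set $\sigma=b_*(\rho)$, $n=\sigma u$ and $S=(b_*(\rho)-\rho b_*'(\rho))\operatorname{div}u$. Then (4.3) is (1.5).

We have $|\sigma-1|\le|\rho-1|$, $|n|\le|m|$ and $\|n-m\|_1\le C\varepsilon$. The coefficient of $\operatorname{div}u$ in $S$ is bounded and vanishes outside $\{\rho>2\}$. Hence
$$\|S\|_{L^1L^p}\le C\varepsilon^{2/p-1}(2\mu+\lambda)^{-1/2}\le C\varepsilon^{2/p-2+\eta/2},$$
which tends to zero for $p$ close to $1$. Finally, $F=\nu\sigma\Delta A=O(\sqrt\nu)$ in $L^2L^2$. So (4.4) and (4.5) hold.

*Step 3: the equation for $\sigma A$.* For $\psi\in C_c^\infty(\mathbb R^2)$ we may test (4.3) with $A\psi$. To justify this, mollify (4.3) in space, apply the product rule in time, and remove the mollification using $A\psi\in L^\infty H^1\cap W^{1,1}(0,T;L^2)$. Inserting (4.2), we get for every $t$

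$$\Big[\int_{\mathbb R^2}\sigma A\psi\Big]_0^t=\int_0^t\!\!\int_{\mathbb R^2}\big[A\,n\cdot\nabla\psi+(F+SA)\psi\big].\tag{4.10}$$

First take $\psi=\zeta$. We know that $\int\sigma\zeta\to1$ uniformly in $t$, and that $\tilde A$ is bounded in $L^\infty L^{p'}_{\rm loc}$. Therefore
$$|c(t)|\le C+C\int_0^t\big(1+\|S\|_{L^p(\operatorname{supp}\zeta)}\big)|c|.$$
By Gronwall's inequality, $c$ is uniformly bounded. So $A(t)$ is bounded in $H^1_{\rm loc}$, uniformly in $t$ and $\varepsilon$.

*Step 4: the limit.* By (4.4), (4.5) and (4.10),

$$\Big[\int_{\mathbb R^2} A\psi\Big]_0^t=\int_0^t\!\!\int_{\mathbb R^2} A\,n\cdot\nabla\psi+o(1).\tag{4.11}$$

The integrals on the right are equi-Lipschitz in $t$. By Arzelà–Ascoli and a diagonal extraction, $\int A\psi$ converges uniformly in $t$ for every $\psi$. The uniform $H^1_{\rm loc}$ bound and Rellich's theorem then give
$$A\to\bar A\quad\text{in }C([0,T];L^q_{\rm loc})\quad\text{for all }q<\infty.$$
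This proves the asserted convergence of $H$, with $\bar H=\nabla^\perp\bar A$.

Passing to the limit in (4.11) gives $\partial_t\bar A+\operatorname{div}(\bar A\bar u)=0$. Since $\bar u\in L^\infty L^2$ is divergence-free and $\bar A\in L^\infty H^1_{\rm loc}$, this is $\partial_t\bar A+\bar u\cdot\nabla\bar A=0$. Applying $\nabla^\perp$ gives (4.1). ∎

**Proof of Theorem 1.** We have $\bar H(0)=B_0$. Test (4.1) with $B$ and subtract the result from the definition of $\mathcal R$. Since $\{B(t):0\le t\le T\}$ is compact in $L^2$, we have $\int(H-\bar H)\cdot B=o(1)$. With (2.4), this gives
$$\mathcal R(t)=\int_0^t\big[\Lambda(\bar u,\bar H)-\Lambda(\tilde v,H)\big]+o(1).$$

Expand both terms about $(U,B)$. The constant terms cancel, and the linear terms differ by $o(1)$ by (2.4). Hence
$$\mathcal R(t)=\int_0^t\big[\Lambda(\bar u-U,\bar H-B)-\Lambda(w,Z)\big]+o(1).$$
The second part of (2.4) now gives $|\mathcal R(t)|\le C\int_0^t\mathcal E+o(1)$. Lemma 5 and Gronwall's inequality prove (3.2). ∎

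## 5. Three dimensions: proof of Theorem 2

We use two facts about $V$. On $V$ we have $|\Pi|\ge c/\varepsilon$, whereas $\varepsilon\|\phi\|_\infty\to0$. So for small $\varepsilon$,

$$|V|\le C\varepsilon^2\mathcal E.\tag{5.1}$$

Also, whenever $|V|\le1$,

$$\|z\|_6\le C\big(\|\sqrt\rho\,z\|+\|\nabla z\|\big),\qquad z\in H^1(\Omega).\tag{5.2}$$

On $\mathbb R^3$ this follows from Sobolev's inequality. On $\mathbb T^3$ it follows from the Sobolev–Poincaré inequality, after estimating the mean of $z$ by integration over $V^c$.

Testing (1.3) with $B$ gives
$$\mathcal R(t)=\int_0^t\Lambda(u-\tilde v,H)+o(1).$$
Decompose
$$u-\tilde v=g+\vartheta v+1_V(1-\sqrt\rho)u,\qquad \vartheta=(\rho^{-1/2}-1)1_{V^c}.$$
Here $|\vartheta|\le1$ and $\|\vartheta\|\le C\varepsilon$. We have $|\Lambda(g,H)|\le C\|g\|_\infty$. Moreover
$$\Lambda(\vartheta v,H)=\Lambda(\vartheta v,B)+\Lambda(\vartheta U,Z)+\Lambda(\vartheta g,Z)+\Lambda(\vartheta w,Z),$$
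which is bounded by $C(\varepsilon+\|g\|_\infty+\mathcal E)$. Therefore

$$|\mathcal R(t)|\le C\int_0^t\mathcal E+C\int_0^t\!\!\int_V|u||H|+o(1).\tag{5.3}$$

For each $\varepsilon$, the hypothesis implies at least one of the following two alternatives.

*First alternative: $\varepsilon^{8/3}\le2M\mu^2$.* By (5.1), $\|H\|_{L^2(V)}\le\|Z\|+C|V|^{1/2}\le C\mathcal E^{1/2}$. Hence
$$\int_V|u||H|\le|V|^{1/3}\|u\|_6\|H\|_{L^2(V)}\le C\varepsilon^{2/3}+C\sqrt{\mathcal D\mathcal E}.$$

*Second alternative: $\varepsilon^{8/3}\le2M\mu\nu$.* Then
$$\begin{aligned}\int_V|u||H|&\le|V|^{2/3}\|u\|_6\|H\|_6\\&\le C\mathcal E^{2/3}\sqrt{\mu\nu}\,(1+\|\nabla u\|)(1+\|\nabla H\|)\\&\le C(\mu+\nu)+C\mathcal E^{2/3}\mathcal D.\end{aligned}$$

In either case, (3.1), (5.3) and Young's inequality give
$$\mathcal E(t)+\int_0^t\mathcal D\le\delta_\varepsilon+C_1\int_0^t\mathcal E+\int_0^t\big(\tfrac14+C_1\mathcal E^{2/3}\big)\mathcal D,$$
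where $0<\delta_\varepsilon\to0$ and $C_1$ is fixed. Define the absolutely continuous function
$$Y(t)=\delta_\varepsilon+C_1\int_0^t\mathcal E+\int_0^t\big(C_1\mathcal E^{2/3}-\tfrac14\big)_+\mathcal D.$$
Then $\mathcal E(t)+\frac12\int_0^t\mathcal D\le Y(t)$ for a.e. $t$.

As long as $Y\le Y_*:=(4C_1)^{-3/2}$, the last integrand in $Y$ vanishes, so $Y'\le C_1Y$. Once $\delta_\varepsilon e^{C_1T}<Y_*$, continuity gives $Y\le\delta_\varepsilon e^{C_1T}$ on all of $[0,T]$. This proves (3.2). ∎

## 6. The counterexample: proof of Theorem 3

### 6.1. A layered incompressible flow

Write $y=x_2$. For small $\varepsilon$, put
$$\tau=\frac{\mu}{\varepsilon^6\nu},\qquad \theta=\varepsilon^2\tau^{1/6},\qquad N=\lceil\nu^{-1/2}\tau^{-1/8}\rceil.$$
Choose a smooth $2\pi/N$-periodic function $r(y)$ with $\theta^2\le r\le1$, such that
$$r=\theta^2\ \text{ for }|Ny|\le\theta,\qquad r=1\ \text{ for }2\theta\le|Ny|\le\pi.$$
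This is the initial density. It satisfies $\|\Pi(0)\|^2\le C\theta/\varepsilon^2\to0$.

Let $a,h$ be the smooth solution of the linear parabolic system on $\mathbb T$

$$r\,\partial_ta=h+\mu(a_{yy}-a),\qquad \partial_th=-a+\nu(h_{yy}-h),\qquad (a,h)|_{t=0}=(0,1).\tag{6.1}$$

By uniqueness, both functions are $2\pi/N$-periodic. Define
$$\hat u=(0,0,a\cos x_1),\qquad \hat H=(1,0,h\sin x_1).$$
These fields are divergence-free and satisfy

$$r\,\partial_t\hat u=\hat H\cdot\nabla\hat H+\mu\Delta\hat u,\qquad \partial_t\hat H=\hat H\cdot\nabla\hat u+\nu\Delta\hat H.\tag{6.2}$$

Since nothing depends on $x_3$, the operator $\hat u\cdot\nabla$ annihilates $r$, $\hat u$ and $\hat H$.

**Lemma 7.** *As $\varepsilon\to0$, $\sqrt r\,\hat u\rightharpoonup0$ and $\hat H\rightharpoonup(1,0,0)$ weakly-star in $L^\infty L^2$.*

*Proof.* In this proof, spatial integrals and norms are over $y\in\mathbb T$. The energy identity for (6.1) is

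$$\tfrac12\int(ra^2+h^2)(t)+\int_0^t\big(\mu\|a\|_{H^1}^2+\nu\|h\|_{H^1}^2\big)=\pi.\tag{6.3}$$

Fix $0\le\omega\in C_c^\infty(-1,1)$ with $\int\omega=2\pi$. Let $\chi$ be the $2\pi/N$-periodic extension of $\theta^{-1}\omega(Ny/\theta)$. It has mean one, and
$$\|\sqrt r\,\chi\|\le C\theta^{1/2},\qquad \|\chi\|_{H^1}\le CN\theta^{-3/2}.$$
Testing the first equation of (6.1) with $\chi$ and using (6.3) gives
$$\Big|\iint h\chi\Big|\le C\theta^{1/2}+C\sqrt\mu\,N\theta^{-3/2}\le C(\theta^{1/2}+\tau^{1/8}).$$
The function $\chi-1$ has a periodic primitive bounded by $4\pi/N$. Integrating by parts,
$$\Big|\iint h(\chi-1)\Big|\le\frac C{N\sqrt\nu}\le C\tau^{1/8}.$$

Thus $\iint h\to0$ uniformly in $t$. Integrating the first equation of (6.1) then gives
$$\int (ra)(t)=\iint h-\mu\iint a\to0.$$

The functions $h$ and $ra$ are bounded in $L^\infty L^2$, and their periods tend to zero. Their weak limits are therefore independent of $y$, and the two convergences just proved show that they vanish. Finally, $(\sqrt r-r)a\to0$ in $L^\infty L^1$, because $\|1-\sqrt r\|\to0$. ∎

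### 6.2. Comparison with the compressible flow

**Lemma 8.** *Fix a small $\varepsilon$, and with it $\mu,\nu,r$. For any sequence of weak solutions with the data of Theorem 3 and $\lambda\to\infty$,*
$$v\to\sqrt r\,\hat u,\qquad H\to\hat H\qquad\text{in }L^\infty L^2.$$

*Proof.* Here constants may depend on $\varepsilon$, and $o(1)$ refers to $\lambda\to\infty$. Since $\varepsilon$ is small, (2.1) gives $|V|\le1$, so (5.2) applies.

*Step 1: the density.* By (1.6), $\operatorname{div}u\to0$ in $L^2L^2$. For each $b$ admissible in (1.5), it follows that

$$\int b(\rho(t))=\int b(r)+o(1).\tag{6.4}$$

Apply this to $b=\Pi^21_{\{\rho\le1\}}$, which is a $C^1$ function of $\rho$. Since $r\le1$, we get $\|\Pi(t)\|^2\ge\|\Pi(0)\|^2+o(1)$. So (1.6) gives

$$\tfrac12\|(v,H)(t)\|^2+\int_0^t\mathcal D\le\tfrac12\|H(0)\|^2+o(1).\tag{6.5}$$

Let $\sigma=b_*(\rho)\le\rho$, with $b_*$ as in (4.9). Conservation of mass and (6.4) give

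$$\|\rho-\sigma\|_1=o(1),\qquad \|\sigma\|^2=\|r\|^2+o(1).\tag{6.6}$$

Put $z=u-\hat u$ and $\mathcal G=\frac12\|\sigma-r\|^2$. Test the equation (1.5) for $\sigma$ with $r$. Using (6.6),

$$\mathcal G(t)=-\iint\sigma u\cdot\nabla r+o(1)=-\iint(\sigma-r)z\cdot\nabla r+o(1).\tag{6.7}$$

The second equality uses $\hat u\cdot\nabla r=0$ and $\int ru\cdot\nabla r=-\frac12\int r^2\operatorname{div}u$.

*Step 2: relative energy.* Now write $Z=H-\hat H$ and $\mathcal F=\frac12\int(\rho|z|^2+|Z|^2)$. Test (1.1) with $|\hat u|^2/2$, (1.2) with $\hat u$, and (1.3) with $\hat H$. Combining these identities with (6.5) gives

$$\begin{aligned}\mathcal F(t)+\int_0^t\mathcal D\le o(1)+\iint\big[&-\rho z\cdot(\partial_t\hat u+z\cdot\nabla\hat u)-Z\cdot\partial_t\hat H\\&+H\cdot(H\cdot\nabla\hat u)+u\cdot(H\cdot\nabla\hat H)-H\cdot(z\cdot\nabla\hat H)\\&+\mu\nabla u:\nabla\hat u+\nu\nabla H:\nabla\hat H\big].\end{aligned}$$

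Insert (6.2), integrate by parts, and use $\int H\cdot\nabla(\hat u\cdot\hat H)=0$. The result is

$$\begin{aligned}\mathcal F(t)&+\int_0^t\big(\mu\|\nabla z\|^2+\nu\|\nabla Z\|^2\big)\\ \le o(1)+\iint\big[&(r-\rho)z\cdot\partial_t\hat u-\rho z\cdot(z\cdot\nabla\hat u)+Z\cdot(Z\cdot\nabla\hat u)\\&+z\cdot(Z\cdot\nabla\hat H)-Z\cdot(z\cdot\nabla\hat H)+\tfrac12|\hat H|^2\operatorname{div}u\big].\end{aligned}\tag{6.8}$$

The last term contributes $o(1)$. For the first term, (6.6) gives
$$\int|\rho-r||z|\le\|\sigma-r\|\,\|z\|+\|\rho-\sigma\|_1^{1/2}\|\sqrt\rho\,z\|\le C\mathcal G^{1/2}\|z\|+o(1).$$

Adding (6.7) and (6.8), we obtain
$$(\mathcal F+\mathcal G)(t)+\mu\int_0^t\|\nabla z\|^2\le o(1)+C\int_0^t\Big(\mathcal F+\|z\|(\mathcal F+\mathcal G)^{1/2}\Big).$$
By (5.2), $\|z\|\le C(\mathcal F^{1/2}+\|\nabla z\|)$. Since $\mu$ is fixed, Young's and Gronwall's inequalities give $\mathcal F+\mathcal G=o(1)$.

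Finally,
$$v-\sqrt r\,\hat u=\sqrt\rho\,z+(\sqrt\rho-\sqrt r)\hat u,\qquad \|\sqrt\rho-\sqrt r\|^2\le\|\rho-r\|_1=o(1).$$
This proves the lemma. ∎

Lemma 8 applies to every sequence of weak solutions with $\lambda\to\infty$. Hence there is $\lambda_*(\varepsilon)$ such that every weak solution with these data and $\lambda\ge\lambda_*(\varepsilon)$ satisfies
$$\|v-\sqrt r\,\hat u\|_{L^\infty L^2}+\|H-\hat H\|_{L^\infty L^2}\le\varepsilon.$$
Together with Lemma 7, this proves Theorem 3. ∎
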